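\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}{Condition}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
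\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ent}{Ent}

\title[Large deviations for self-interacting chains]{Large Deviations for Reinforced Random Walks and Self-Interacting Markov Chains on General State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Donsker--Varadhan large deviation principle, with an explicit rate function, for chains on a Polish space whose transition kernel depends on their own empirical measure. The dependence may be nonlinear, degenerate and singular. The theorem covers vertex- and edge-reinforced random walks on graphs of bounded degree, elephant random walks and the Aldous--Flannery--Palacios algorithm. It also yields the principle for nonlinear self-interacting jump processes and for self-interacting diffusions on the torus. For chains that recall a fixed number of past steps, we show that the principle always holds on a finite set, and holds in weak form for every irreducible chain of bounded degree, although the expected rate function can then be wrong. Without a bound on the degrees, an arbitrarily weak linear interaction added to an i.i.d.\ sequence can destroy even the weak principle.
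\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Donsker and Varadhan \cite{DV1,DV3} showed that the empirical measures of an irreducible Markov chain with regular transition densities satisfy a large deviation principle (LDP) governed by a relative entropy. The weak form of this principle needs no recurrence, and on a countable set it holds for every Markov chain \cite{Daures1}. There is no comparable theory for processes whose next step depends on the empirical measure of their past. These include vertex- and edge-reinforced random walks \cite{Pemantle}, elephant random walks, the Aldous--Flannery--Palacios algorithm for quasi-stationary distributions \cite{AFP}, and self-interacting chains and diffusions \cite{DM,BLR}.

The expected answer goes back at least to the temporal additivity principle of Harris and Touchette \cite{HT}. The empirical measure moves slowly, so one should integrate the Donsker--Varadhan cost of the frozen chain along its path and then optimise over paths. Franchini \cite{Franchini} proved such a formula for two-colour urns, and Budhiraja and Waterbury \cite{BW} did so for a class of linear urns with finitely many colours. The most general theorem so far is due to Budhiraja, Waterbury and Zoubouloglou \cite{BWZ}. It requires a finite state space, an affine dependence on the empirical measure and irreducibility assumptions. Budhiraja and Coghi \cite{BC} proved its analogue for jump processes. For nonlinear rates on a finite set, Coghi, Budhiraja and Garrahan \cite{CBG} derive the formula by a formal argument and leave its proof open. Related results concern once-reinforced walks on finite graphs \cite{HLX} and finite-dimensional stochastic approximations over a bounded window of rescaled time \cite{HLNW}.

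On an infinite state space, the only such principle for occupation measures that we know is the recent theorem of Fatras \cite{Fatras} on the multidimensional elephant random walk. Its proof is a change of measure to the simple random walk, whose transition probabilities are comparable to those of the elephant. Most reinforced processes allow no such comparison. The transition probabilities of vertex- and edge-reinforced walks degenerate, and a chain that returns exactly to its past positions in a continuous space has no fixed reference kernel.

In this article we prove the expected formula on Polish spaces, for nonlinear interactions that may be degenerate and singular in these ways. We also find an obstruction that has no finite-state counterpart. When the production of each state depends on earlier visits to another one, a path of finite cost may be impossible to start. For bounded degrees this can change the rate function, and we identify the correct one. For unbounded degrees it can make the LDP fail.

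\medskip
\noindent We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. The space $\cP(E)$ of probability measures on $E$ carries the weak topology, and $H(\cdot\,|\,\cdot)$ is the relative entropy.

\subsection{Self-interacting chains}

Let $E$ be a Polish space, let $\psi\in\cP(E)$, and let $\cE\subseteq E^2$ be a closed set, whose elements we call \emph{edges}. For a measure $m$ on $\cE$, we write $\bar m$ for its second marginal and $m(e)$ for $m(\{e\})$. Set
\[
\cD=\{(m,x)\in\cP(\cE)\times E: x\in\Supp\bar m\}.
\]
For $n\in\NN\cup\{\infty\}$ and $(m,x)\in\cD$, we are given a probability measure
\begin{equation}\label{eq_kernel}
K^n_m(x,\dd y)=p^n_m(x,y,0)\,\psi(\dd y)+p^n_m(x,y,1)\,\bar m(\dd y).
\end{equation}
Here $p^n$ is a Borel function with values in $[0,\infty)$ that vanishes for $(x,y)\notin\cE$. The first term creates a new state and the second copies a past state. We omit the superscript when $n=\infty$. We call the last argument of $p^n$ the \emph{mark}, and we put $\Psi_m=\psi\otimes\delta_0+\bar m\otimes\delta_1$.

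The \emph{self-interacting chain} starts from an edge $(X_0,X_1)$ with arbitrary law and, for $n\ge1$, satisfies
\begin{equation}\label{eq_chain}
\PP(X_{n+1}\in\cdot\mid X_0,\dots,X_n)=K^n_{\ell_n}(X_n,\cdot),\qquad \ell_n=\frac1n\sum_{j=1}^n\delta_{(X_{j-1},X_j)}.
\end{equation}
Thus $\bar\ell_n$ is the usual empirical measure of the positions.

\begin{hyp}[Regularity]\label{C1}
For $s\in\{0,1\}$, the map $(n,m,x,y)\mapsto p^n_m(x,y,s)$ is lower semicontinuous at every point with $n=\infty$.
\end{hyp}

\begin{hyp}[Local degeneracy]\label{C2}
There are a lower semicontinuous function $p_*:E^2\times\{0,1\}\to[0,\infty)$ vanishing off $\cE\times\{0,1\}$, constants $\alpha\ge0$ and $\theta,\Delta>0$, and a symmetric relation $\sim$ on $\cE$ in which each edge is related to at most $\Delta$ others, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $n\in\NN$, $(m,x)\in\cD$, $e=(x,y)\in\cE$ and $s\in\{0,1\}$,
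\[
p^n_m(e,s)\ge\gamma^n_m(e)^\alpha\,p_*(e,s),\qquad\text{where}\quad \gamma^n_m(e)=\frac{1+nm(e)}{1+nm(e)+n\sum_{e'\sim e}m(e')}.
\]
\item $\displaystyle\sup_{(m,x)\in\cD}\int_{\{p_m(x,\cdot)>0\}}\Big(\frac{p_m(x,z)}{p_*(x,z)}\Big)^{\theta}p_m(x,z)\,\Psi_m(\dd z)<\infty$.
\item The kernel $P_*(x,\dd y)=p_*(x,y,0)\psi(\dd y)$ is irreducible: $\sum_{r\ge1}P_*^r(x,O)>0$ for every $x\in E$ and every non-empty open set $O$.
\end{enumerate}
\end{hyp}

\noindent The factor $\gamma$ allows an edge to become unlikely when nearby edges have been used much more often. The simplest case is $\alpha=0$ with $p_*\le p^n_m\le Cp_*$.

\subsection{Main results}

All large deviation principles below have speed $n$ and a lower semicontinuous rate function. An LDP is \emph{weak} if its upper bound is only required on compact sets, and \emph{full} otherwise \cite{DZ}.

A measure on $\cE$ is \emph{balanced} if its two marginals agree. A \emph{profile} is a probability measure $\Lambda=\dd t\,\eta_t(\dd x,\dd y)$ on $[0,1]\times\cE$ such that $\eta_t\in\cP(\cE)$ is balanced for almost every $t$. We denote the set of profiles by $\sH$, and we write
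\[
M_t=\int_0^t\eta_u\,\dd u,\qquad m_t=M_t/t .
\]
The \emph{action} of a profile and the candidate rate function are
\begin{equation}\label{eq_I}
\cA(\Lambda)=\int_0^1H\big(\eta_t\,\big|\,\bar\eta_t\otimes K_{m_t}\big)\,\dd t,\qquad
I(\mu)=\inf\{\cA(\Lambda):\Lambda\in\sH,\ m_1=\mu\}.
\end{equation}

\begin{theorem}[LDP on a Polish space]\label{thm_polish}
Under Conditions~\ref{C1} and~\ref{C2}, the sequence $(\ell_n)$ satisfies a weak LDP on $\cP(\cE)$ with rate function $I$. The sequence $(\bar\ell_n)$ satisfies a weak LDP on $\cP(E)$ with rate function $\nu\mapsto\inf\{I(\mu):\bar\mu=\nu\}$.
\end{theorem}

\begin{remark}\label{rem_markov}
If $K$ does not depend on $m$, the convexity of relative entropy gives $I(\mu)=H(\mu\,|\,\bar\mu\otimes K)$ for balanced $\mu$, which is the Donsker--Varadhan formula. In general, the substitution $t=e^{-s}$ turns $\cA$ into a discounted cost, as in \cite{BWZ}. The LDP is full when $E$ is compact, but it need not be full otherwise \cite[Proposition~1.2]{Fatras}.
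\end{remark}

\begin{corollary}[Classical models]\label{cor_models}
Theorem~\ref{thm_polish} applies to the following processes.
\begin{enumerate}[label=(\alph*)]
\item Vertex- and edge-reinforced random walks on a connected simple graph of bounded degree, with any weight function $\omega:\NN_0\to(0,\infty)$ that is regularly varying with positive index.
\item Nearest-neighbour walks on such a graph for which $K^n_m(e)=K_m(e)$ is continuous in $m$ and bounded below by a positive constant. This includes the elephant random walk.
\item The Aldous--Flannery--Palacios chain $K^n_m(x,\dd y)=p(x,y)\psi(\dd y)+b(x)\bar m(\dd y)$ on a Polish space, when $p$ and $b$ are lower semicontinuous and $p\,\psi$ is irreducible.
\item The recursions $X_{n+1}=F(X_n)+G(X_n,\ell_n)+\sigma(X_n,\ell_n)\zeta_{n+1}$ on $\RR^d$ with i.i.d.\ standard Gaussian noise, when $F,G,\sigma$ are continuous and $G,\sigma,\sigma^{-1}$ are bounded.
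\end{enumerate}
\end{corollary}

We next consider two processes $Z$ in continuous time. Both start from a fixed point and interact with $L_t=t^{-1}\int_0^t\delta_{Z_s}\dd s$.
\begin{itemize}
\item[-] \emph{Jump processes.} The state space is finite and $Z$ jumps from $u$ to $u'$ at rate $q_{L_t}(u,u')$. The rates $q_m$ are continuous in $m$, positive on the edges of a fixed strongly connected graph, and zero elsewhere. Let $V_t=(L_t,R_t)$, where $tR_t$ counts the jumps along each edge. For a non-negative divergence-free flow $j$, set
\[
J_m(\rho,j)=\sum_{(u,u')}\Big[j(u,u')\log\frac{j(u,u')}{\rho(u)q_m(u,u')}-j(u,u')+\rho(u)q_m(u,u')\Big].
\]
\item[-] \emph{Diffusions.} The state space is the torus $\RR^d/\ZZ^d$ and $\dd Z_t=\dd B_t-\nabla W_{L_t}(Z_t)\dd t$, where $W_m(x)=\int W(x,z)m(\dd z)$ and $W$ is smooth. Let $V_t=L_t$. For a density $\rho$ with $\sqrt\rho\in H^1$, set $J_m(\rho)=\frac12\int|\nabla\sqrt\rho+\sqrt\rho\,\nabla W_m|^2$.
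\end{itemize}
In all other cases $J_m=+\infty$.

\begin{corollary}[Continuous time]\label{cor_continuous}
In both cases $V_t$ satisfies a full LDP with speed $t$ and good rate function
\[
v\longmapsto\inf\Big\{\int_0^1J_{\rho^*_t}(v_t)\,\dd t:\ \int_0^1v_t\,\dd t=v\Big\},\qquad \rho^*_t=\frac1t\int_0^t\rho_s\,\dd s,
\]
where $v_t=(\rho_t,j_t)$ for jump processes and $v_t=\rho_t$ for diffusions.
\end{corollary}

\noindent For jump processes, this proves the nonlinear formula proposed in \cite{CBG}.

\medskip

Condition~\ref{C2} only allows an edge to be unlikely because that edge has itself been neglected. Our second theorem allows it to depend on the use of arbitrary other edges.

\begin{hyp}[Harnack inequality]\label{C3}
The space $E$ is countable and discrete, and $(X_0,X_1)$ is deterministic. The kernel $K^n_m=K_m$ does not depend on $n$, and is defined for all $(m,x)\in\cP(\cE)\times E$. Each $K_m(e)$ is continuous in $m$. Finally, there are $c_H\in(0,1]$ and $\alpha\ge0$ such that
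\begin{equation}\label{eq_harnack}
m'\ge\lambda m\quad\Longrightarrow\quad K_{m'}\ge c_H\lambda^\alpha K_m,\qquad \lambda\in(0,1].
\end{equation}
\end{hyp}

\noindent Suppose that the chain recalls $r$ independent uniformly chosen past steps and then moves according to an arbitrary randomised rule. Then Condition~\ref{C3} holds with $c_H=1$ and $\alpha=r$. Affine interactions are the case $r=1$.

Under Condition~\ref{C3}, we call the chain \emph{irreducible} if, for every finite $F\subseteq\cE$, it has positive probability of crossing all edges of $F$ and then crossing its initial edge again.

\begin{definition}[Admissible profiles]\label{def_admissible}
A profile is \emph{admissible} if there are times $0=t_0<\dots<t_P=1$, a finite path $w$ of positive probability, and successive non-overlapping subpaths $\sigma_1,\dots,\sigma_P$ of $w$, not containing its first step, such that for each $i$:
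\begin{itemize}
\item[-] the edges of $\sigma_i$ form a strongly connected graph;
\item[-] these edges carry $\eta_t$ for almost every $t\in(t_{i-1},t_i)$.
\end{itemize}
We denote by $\widehat I$ the lower semicontinuous envelope of $\mu\mapsto\inf\{\cA(\Lambda):\Lambda\text{ admissible},\ m_1=\mu\}$.
\end{definition}

\begin{theorem}[LDP for arbitrary degeneracies]\label{thm_harnack}
Assume Condition~\ref{C3} and one of the following:
\begin{enumerate}[label=(\alph*)]
\item $E$ is finite;
\item the graph $(E,\cE)$ has bounded out-degrees and the chain is irreducible.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm_polish} hold with $\widehat I$ in place of $I$. In case \textup{(b)}, $\widehat I$ is the largest lower semicontinuous function that agrees with $I$ on finitely supported measures.
\end{theorem}

\noindent Case (a) extends the LDP of \cite{BWZ} beyond affine interactions and removes all of its irreducibility and non-degeneracy assumptions. In case (b), the passage from $I$ to $\widehat I$ cannot be avoided.

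\begin{proposition}[Failure of the expected formula]\label{prop_gap}
There is an irreducible chain on $\NN_0$ with out-degree two and affine interaction, and there is a measure $\mu$, such that $I(\mu)<\infty=\widehat I(\mu)$.
\end{proposition}

\noindent Finally, in contrast with Markov chains, self-interacting chains on a countable set need not satisfy any weak LDP.

\begin{theorem}[Failure of the weak LDP]\label{thm_counter}
There are a countable set $E$, a point $0\in E$, a measure $\psi\in\cP(E)$ of full support and a map $\phi:E^2\to E$ with the following property. Fix any $\lambda\in(0,1)$ and let $X_0=X_1=0$. With probability $1-\lambda$, draw $X_{n+1}$ from $\psi$. With probability $\lambda$, set $X_{n+1}=\phi(X_n,X_{U_n})$, where $U_n$ is uniform on $\{1,\dots,n\}$. Then $(\bar\ell_n)$ does not satisfy a weak LDP with any rate function.
\end{theorem}

\noindent This chain satisfies every assumption of Theorem~\ref{thm_polish} except Condition~\ref{C2}(ii). It satisfies every assumption of Theorem~\ref{thm_harnack}(b) except the bound on the degrees. So neither of these can be dropped. Our positive results do not cover once-reinforced walks, weights of negative index, or Metropolis kernels on continuous spaces.

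\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec_prelim} contains preliminary results on profiles and on the action. Section~\ref{sec_existence} proves the upper bounds, states the lower bounds, and deduces the two positive theorems and their corollaries. Section~\ref{sec_counter} contains the counterexamples. The lower bounds are proved in Section~\ref{sec_stitching}.

\section{Notation and preliminaries}\label{sec_prelim}

We fix a complete metric on $E$ and use the maximum metric on $E^2$. For a signed measure, $\|\cdot\|$ is the supremum of its integrals against $1$-Lipschitz functions bounded by $1$, and $B(\mu,\eps)$ is the corresponding open ball. Condition~\ref{C1} is assumed throughout. It follows from Condition~\ref{C3}, by taking $\psi$ of full support, $p_m(x,y,0)=K_m(x,y)/\psi(y)$ and $p_m(x,y,1)=0$.

\subsection{Profile of a path}

A \emph{path of length $n$} is a sequence $w=(w_0,\dots,w_n)$ whose steps $e_j=(w_{j-1},w_j)$ belong to $\cE$. We define $\ell_j(w)$ as in \eqref{eq_chain} and set
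\[
\Lambda(w)=\frac1n\sum_{j=1}^n\delta_{(j/n,\,e_j)},\qquad \Lambda_n=\Lambda(X_0,\dots,X_n).
\]

\begin{lemma}[Properties of profiles]\label{lem_profiles}
Let $w^i$ be paths of lengths $n_i\to\infty$.
\begin{enumerate}
\item If $\bar\ell_{n_i}(w^i)$ converges, then $(\Lambda(w^i))$ is relatively compact and its limit points are profiles. The same holds for a sequence of profiles along which $\bar m_1$ converges.
\item If $\Lambda(w^i)\to\Lambda$ and $j_i/n_i\to t>0$, then $\ell_{j_i}(w^i)\to m_t$. Likewise, $m_t$ is continuous in $(t,\Lambda)\in(0,1]\times\sH$.
\item If $\Lambda\in\sH$, then $(m_t,x)\in\cD$ for $\Lambda$-almost every $(t,x,y)$. In particular, $\cA$ is well defined.
\end{enumerate}
\end{lemma}

\begin{proof}
The two marginals of $\ell_n(w)$ differ by at most $2/n$ in norm. Hence both converge, which gives tightness. For a bounded Lipschitz function $g$, a telescoping sum gives $\int(g(t,y)-g(t,x))\,\dd\Lambda(w)=O(1/n)$, so the limit points are profiles. The set $\sH$ is closed, and the first item follows. The second holds because the time marginal of a profile has no atoms.

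For the third, let $O$ belong to a countable base of $E$, and let $t_O$ be the largest $t$ with $\bar M_t(O)=0$. The set $\{t\le t_O,\ x\in O\}$ is $\Lambda$-negligible. These sets cover all points with $x\notin\Supp\bar m_t$.
\end{proof}

\subsection{The action}

For a bounded continuous function $g$ on $[0,1]\times E^2$, write $K^n_me^g(t,x)=\int e^{g(t,x,y)}K^n_m(x,\dd y)$. For a profile $\Lambda$ and a path $w$ of length $n$, set
\begin{align*}
\Phi_g(\Lambda)&=\int\big[g(t,x,y)-\log K_{m_t}e^g(t,x)\big]\,\dd\Lambda,\\
\Phi_g(w)&=\frac1n\sum_{j=2}^n\Big[g(j/n,e_j)-\log K^{j-1}_{\ell_{j-1}(w)}e^g(j/n,w_{j-1})\Big].
\end{align*}

\begin{lemma}[Lower semicontinuity]\label{lem_action}
We have $\cA=\sup_g\Phi_g$, and each $\Phi_g$ is continuous on $\sH$. If $\Lambda(w^i)\to\Lambda$ and $n_i\to\infty$, then $\Phi_g(w^i)\to\Phi_g(\Lambda)$. The function $I$ is lower semicontinuous.
\end{lemma}

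\begin{proof}
The action is the relative entropy of $\Lambda$ with respect to $\dd t\,\bar\eta_t(\dd x)K_{m_t}(x,\dd y)$. The variational formula for relative entropy \cite[Lemma~6.2.13]{DZ}, applied to the integrand of $\Phi_g$, gives $\Phi_g\le\cA$. The same formula and Jensen's inequality give $\sup_g\Phi_g\ge\cA$.

Let $(n_i,m_i,x_i,t_i)\to(\infty,m,x,t)$, with all pairs $(m_i,x_i)$ and $(m,x)$ in $\cD$. Then $\Psi_{m_i}\to\Psi_m$. By Skorokhod's representation theorem, Fatou's lemma and Condition~\ref{C1},
\[
\liminf_i\int u(t_i,x_i,y)K^{n_i}_{m_i}(x_i,\dd y)\ge\int u(t,x,y)K_m(x,\dd y)
\]
for every bounded continuous $u\ge0$. The kernels have mass one, so applying this also to $\sup u-u$ shows that the integrals converge.

Now realise the convergence of $\Lambda(w^i)$, or of a sequence of profiles, as an almost sure convergence. By Lemma~\ref{lem_profiles} and the preceding paragraph, the integrands defining $\Phi_g$ converge almost surely. They are bounded, which proves both convergence statements. Hence $\cA$ is lower semicontinuous, and so is $I$ by Lemma~\ref{lem_profiles}(1).
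\end{proof}

\subsection{Degenerate transitions}

The next lemma shows that the factor $\gamma$ cannot concentrate its cost on a small set of steps.

\begin{lemma}[Cost of degeneracy]\label{lem_gamma}
Let $w$ be a path of length $n$, let $\mathcal J\subseteq\{1,\dots,n-1\}$, and put $\gamma_j=\gamma^j_{\ell_j(w)}(e_{j+1})$. Then
\[
\sum_{j\in\mathcal J}\log(1/\gamma_j)\le6\Delta^{1/4}\sqrt{n\,\#\mathcal J}.
\]
\end{lemma}

\begin{proof}
Let $N_e$ be the number of crossings of $e$ by $w$, and let $S_e=\sum_{e'\sim e}N_{e'}$. Then $\sum_eS_e\le\Delta n$. If step $j+1$ is the $u$-th crossing of $e$, then $1/\gamma_j\le1+S_e/u$. Since $\log^2(1+x)\le16\sqrt x$,
\[
\sum_{j<n}\log^2\gamma_j\le16\sum_e\sum_{u\le N_e}\sqrt{S_e/u}\le32\sum_e\sqrt{S_eN_e}\le32\sqrt\Delta\,n.
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Existence of a weak large deviation principle}\label{sec_existence}

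\subsection{Ruelle--Lanford functions}

The lower Ruelle--Lanford function is
\[
\underline s(\mu)=\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log\PP\big(\ell_n\in B(\mu,\eps)\big),
\]
and $\overline s(\mu)$ is defined with the upper limit. If the two agree everywhere, a weak LDP holds with rate function $-\overline s$ \cite[Theorem~4.1.11]{DZ}. For a profile $\Lambda$, we similarly set
\[
\overline s(\Lambda)=\inf_{\mathcal U}\limsup_{n\to\infty}\frac1n\log\PP(\Lambda_n\in\mathcal U),
\]
where $\mathcal U$ runs over the open neighbourhoods of $\Lambda$ in $\cP([0,1]\times\cE)$.

\begin{lemma}[Reduction to profiles]\label{lem_reduction}
Let $I':\cP(\cE)\to[0,\infty]$. Suppose that $\underline s(\mu)\ge-I'(\mu)$ for every $\mu$, and that $\overline s(\Lambda)\le-I'(m_1)$ for every profile $\Lambda$. Then the conclusions of Theorem~\ref{thm_polish} hold with $I'$ in place of $I$.
\end{lemma}

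\begin{proof}
Let $c<I'(\mu)$. By Lemma~\ref{lem_profiles}, the profiles with $m_1=\mu$ form a compact set. Cover it by finitely many open sets $\mathcal U$ with $\limsup\frac1n\log\PP(\Lambda_n\in\mathcal U)\le-c$. By the same lemma, for small $\eps$ and large $n$, the event $\ell_n\in B(\mu,\eps)$ forces $\Lambda_n$ to lie in one of these sets. Thus $\overline s(\mu)\le-c$, and so $\overline s=\underline s=-I'$.

For $\bar\ell_n$, apply the same argument to the compact set of profiles with $\bar m_1=\nu$. The matching lower bound follows from the continuity of $\mu\mapsto\bar\mu$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop_upper}
For every profile, $\overline s(\Lambda)\le-\cA(\Lambda)$.
\end{proposition}

\begin{proof}
Let $c<\cA(\Lambda)$ and choose $g$ with $\Phi_g(\Lambda)>c$. By Lemma~\ref{lem_action}, there is a neighbourhood $\mathcal U$ of $\Lambda$ such that $\Phi_g(w)>c$ for all sufficiently long paths with $\Lambda(w)\in\mathcal U$. Successive conditioning gives $\EE\,e^{n\Phi_g(X_0,\dots,X_n)}=1$. Hence $\PP(\Lambda_n\in\mathcal U)\le e^{-nc}$ for large $n$.
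\end{proof}

The following two lower bounds are proved in Section~\ref{sec_stitching}.

\begin{proposition}[Lower bound on a Polish space]\label{prop_lower}
Under Conditions~\ref{C1} and~\ref{C2}, every profile satisfies $\underline s(m_1)\ge-\cA(\Lambda)$.
\end{proposition}

\begin{proposition}[Lower bound for admissible profiles]\label{prop_lower_adm}
Under Condition~\ref{C3}, every admissible profile satisfies $\underline s(m_1)\ge-\cA(\Lambda)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_polish}]
Apply Lemma~\ref{lem_reduction} with $I'=I$, using Propositions~\ref{prop_upper} and~\ref{prop_lower}.
\end{proof}

\subsection{Chains of bounded degree}

In this subsection we assume Condition~\ref{C3} and that the out-degrees are bounded. We write $\PP(w)$ for the probability that the chain begins with the path $w$. For a non-zero finite measure $M$ on $\cE$, we set $K_M=K_{M/M(\cE)}$. Our task is to improve Proposition~\ref{prop_upper}.

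\begin{lemma}[Limit profiles on a finite set]\label{lem_finite}
Let $E$ be finite. If $\Lambda$ is the limit of $\Lambda(w)$ along a sequence of paths with $\PP(w)>0$ and lengths $n\to\infty$, then $\Lambda$ is admissible.
\end{lemma}

\begin{proof}
For $e\in\Supp m_1$, let $J_e$ be the smallest open interval that carries $\eta_t(e)\dd t$. The union of these finitely many intervals has full measure in $[0,1]$. Its components are therefore intervals $(t_{i-1},t_i)$ with $0=t_0<\dots<t_P=1$. Choose compact intervals $J'_e\subseteq J_e$ that intersect whenever the corresponding intervals $J_e$ do.

The measure $\eta_t(e)\dd t$ charges both components of $J_e\setminus J'_e$. So for large $n$ the path $w$ crosses $e$ at two times $j_e<j'_e$ in $nJ_e$, one on each side of $nJ'_e$. The subpath $(w_{j_e},\dots,w_{j'_e})$ is closed and crosses $e$. Let $\sigma_i$ be the union of these subpaths over the edges with $J_e\subseteq(t_{i-1},t_i)$. They overlap in a connected pattern, so $\sigma_i$ is a subpath whose edges form a strongly connected graph. Its times lie in $(nt_{i-1},nt_i)$. Thus $\sigma_1,\dots,\sigma_P$ satisfy Definition~\ref{def_admissible}.
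\end{proof}

For a finite measure $\eta$ on $\cE$ and for a profile $\Lambda$, define
\[
\Ent(\eta)=\sum_{(x,y)\in\cE}\eta(x,y)\log\frac{\sum_{y'}\eta(x,y')}{\eta(x,y)},\qquad \Ent(\Lambda)=\int_0^1\Ent(\eta_t)\,\dd t.
\]
The function $\eta\mapsto\Ent(\eta)$ is non-negative, concave, homogeneous of degree one and lower semicontinuous. It is bounded on $\cP(\cE)$ because the degrees are bounded. Hence
\begin{equation}\label{eq_split}
\cA(\Lambda)=\int\log\frac1{K_{m_t}(e)}\,\Lambda(\dd t,\dd e)-\Ent(\Lambda).
\end{equation}

The next lemma turns a single path of the chain into a finitely supported profile. It keeps the rare excursions of the path, which disappear in the limit profile but may be what makes its frequent steps possible.

\begin{lemma}[Shadowing]\label{lem_shadow}
Assume that the chain is irreducible. If $\Lambda(w)\to\Lambda$ along a sequence of paths of lengths $n\to\infty$, then
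\[
\widehat I(m_1)\le\liminf\Big(-\frac1n\log\PP(w)\Big)-\Ent(\Lambda).
\]
\end{lemma}

\begin{proof}
By irreducibility, each finite $F\subseteq\cE$ is crossed by a closed path $\sigma$ that starts at $X_1$, ends with the edge $(X_0,X_1)$, and is followed by the chain from time $1$ with positive probability. In particular, every profile with finitely supported $m_1$ is admissible, with $P=1$. Moreover, let $m_\sigma$ be the uniform measure on the edges of $\sigma$. It dominates a multiple of every empirical measure seen along $\sigma$, so \eqref{eq_harnack} gives $K_{m_\sigma}>0$ on these edges.

We may assume that $-\frac1n\log\PP(w)\to c<\infty$. By Fatou's lemma, $K_{m_t}(e)>0$ for $\Lambda$-almost every $(t,e)$. Fix $P\in\NN$, a finite set $F$ with $m_1(F)>1-1/(2P)$, and a corresponding $\sigma$. Set $\tau_0=0$. For large $n$ and $1\le i\le P$, we can choose $\tau_i\in[(i-\frac12)n/P,\,in/P]$ with $e_{\tau_i}\in F$. Along a subsequence, $\tau_i/n\to t_i$.

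Close the subpath of $w$ between times $\tau_{i-1}$ and $\tau_i$ by following $\sigma$ for between one and two turns. Let $n\zeta_i$ count the edges of the resulting closed path. Then $\zeta_i$ is balanced and finitely supported, and it converges to $M_{t_i}-M_{t_{i-1}}$. Put
\[
M_i(u)=\zeta_1+\dots+\zeta_{i-1}+u\zeta_i,\qquad 0<u\le1.
\]
Let $s_n$ be the mass of $M_P(1)$, so that $s_n\to t_P$. Running through the measures $M_i(u)/s_n$ at unit speed defines an admissible profile $\Lambda'_n$, whose endpoint converges to $m_{t_P}$. By \eqref{eq_split},
\[
s_n\cA(\Lambda'_n)=\sum_{i=1}^P\Big[\int_0^1\sum_e\zeta_i(e)\log\frac1{K_{M_i(u)}(e)}\,\dd u-\Ent(\zeta_i)\Big].
\]

Since $M_i(u)\ge um_\sigma/n$, the added steps and the step $e_1$ contribute $O(\log n/n)$ to the integrals. If $j\ge2$ and $\tau_{i-1}<j\le\tau_i$, then $M_i(u)\ge u(j-1)\ell_{j-1}(w)/n$. As $s_n\le2$ for large $n$, \eqref{eq_harnack} gives
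\[
\log^+\frac{K_{\ell_{j-1}(w)}(e_j)}{K_{M_i(u)}(e_j)}\le\log\frac1{c_H}+\alpha\log\frac{2n}{u(j-1)}.
\]
The right-hand side is bounded in $L^2$ when $j$ and $u$ are uniformly distributed. By this uniform integrability and the continuity of $K$, the sum over $j$ of the left-hand side, divided by $n$ and integrated over $u$, converges to
\[
\eps_P=\sum_{i=1}^P\int_0^1\int_{\{t_{i-1}<t<t_i\}}\log^+\frac{K_{m_t}(e)}{K_{(1-u)M_{t_{i-1}}+uM_{t_i}}(e)}\,\Lambda(\dd t,\dd e)\,\dd u .
\]
Recall that $\PP(w)=\prod_{j=2}^nK_{\ell_{j-1}(w)}(e_j)$. The lower semicontinuity of $\widehat I$ and the properties of $\Ent$ now give
\[
t_P\,\widehat I(m_{t_P})\le c+\eps_P-\int_0^{t_P}\Ent(\eta_t)\,\dd t.
\]
Let $P\to\infty$. The integrand in $\eps_P$ tends to zero almost everywhere and is bounded by $\log(1/c_H)+\alpha\log(1/(ut))$. Hence $\eps_P\to0$. Since $t_P\to1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_harnack}]
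The function $-\underline s$ is lower semicontinuous, so Proposition~\ref{prop_lower_adm} gives $\underline s\ge-\widehat I$. By Lemma~\ref{lem_reduction}, it remains to show that $\overline s(\Lambda)\le-\widehat I(m_1)$ for every profile.

In case (a), this follows from Proposition~\ref{prop_upper} if $\Lambda$ is admissible. Otherwise Lemma~\ref{lem_finite} gives $\overline s(\Lambda)=-\infty$.

In case (b), let $c<\widehat I(m_1)$ and $\eps>0$. Apply Proposition~\ref{prop_upper} to the walk that starts from $(X_0,X_1)$ and chooses an outgoing edge uniformly. Its action is $\int\log\deg(x)\,\dd\Lambda-\Ent(\Lambda)$. It gives probability at least $\exp(-n\int\log\deg(x)\,\dd\Lambda(w))$ to each path $w$ of length $n$ with this first step. Therefore, for a small neighbourhood $\mathcal U$ of $\Lambda$ and large $n$, at most $e^{n(\Ent(\Lambda)+\eps)}$ such paths satisfy $\Lambda(w)\in\mathcal U$. By Lemma~\ref{lem_shadow}, after shrinking $\mathcal U$ and for large $n$, each of them has $\PP(w)\le e^{-n(c+\Ent(\Lambda))}$. Thus $\overline s(\Lambda)\le-c+\eps$, as required.

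Finally, in case (b) the admissible profiles are exactly those with finitely supported $m_1$. The last assertion of the theorem follows because $I$ is lower semicontinuous.
\end{proof}

\subsection{Classical models and continuous time}

\begin{proof}[Proof of Corollary~\ref{cor_models}]
In (a) and (b), let $\cE$ be the set of oriented edges and let $\psi$ have full support. Take $p^n_m(x,y,0)=K^n_m(x,y)/\psi(y)$ and $p_*(x,y,0)=c\mathbf 1_\cE(x,y)/\psi(y)$ for a small $c>0$, and let both vanish for the mark $1$. Then $p_m\le p_*/c$, so Conditions~\ref{C2}(ii) and (iii) hold. Part (b) follows with $\alpha=0$.

For (a), let $a>0$ be the index of $\omega$. Put $m[x,y]=m(x,y)+m(y,x)$ for edge reinforcement, and $m[x,y]=\max\{m(\{y\}\times E),\bar m(y)\}$ for vertex reinforcement. If $y$ is a neighbour of $X_n$, then $n\ell_n[X_n,y]$ is the number of past crossings of $\{X_n,y\}$, respectively of past visits to $y$. We may therefore take
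\[
K^n_m(x,y)=\frac{\omega(\lfloor nm[x,y]\rfloor)}{\sum_z\omega(\lfloor nm[x,z]\rfloor)},\qquad K_m(x,y)=\frac{m[x,y]^a}{\sum_zm[x,z]^a},
\]
where $z$ runs over the neighbours of $x$. The last denominator is positive on $\cD$, because $m[x,z]\ge m(z,x)$. The uniform convergence theorem and Potter's bounds \cite[Theorems~1.5.2 and~1.5.6]{BGT} give
\[
\sup_{0\le u\le1}\Big|\frac{\omega(\lfloor nu\rfloor)}{\omega(n)}-u^a\Big|\longrightarrow0,\qquad \frac{\omega(j)}{\omega(i)}\le C\max\Big\{1,\frac{1+j}{1+i}\Big\}^{a+1}.
\]
The first statement gives Condition~\ref{C1}. Declare two distinct edges related if they are at graph distance at most one. For $e=(x,y)$ and each neighbour $z$ of $x$, we have $m[x,y]\ge m(e)$ and $m[x,z]\le m(e)+\sum_{e'\sim e}m(e')$. So the second statement gives Condition~\ref{C2}(i) with $\alpha=a+1$.

In (c), the densities in \eqref{eq_kernel} do not depend on $(n,m)$. We take $p_*$ equal to them and $\alpha=0$.

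In (d), the Lebesgue density of $K_m(x,\cdot)$ is jointly continuous and lies between $ce^{-C|y-F(x)|^2}$ and $Ce^{-c|y-F(x)|^2}$. Take $\psi$ Gaussian, let $p_*$ be the lower bound divided by the density of $\psi$, and take $\alpha=0$. Condition~\ref{C2}(ii) holds for small $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_continuous}]
We encode the path of $Z$ on $[n-1,n]$ by the edge $(X_{n-1},X_n)$, with $\cE=E^2$.

For jump processes, $X_n$ is the path itself, described by its sequence of states and its ordered jump times, and $X_0$ is any fixed path. So $E$ is a countable disjoint union of closed simplices. Let $\psi$ be the law of the process with unit rates on the graph and uniform initial state, and let $N(y)$ be the number of jumps of $y$. By the likelihood formula for jump processes, $K^n_m(x,\cdot)$ has a $\psi$-density that is continuous in $(n,m,x,y)$, including at $n=\infty$, where the rates are frozen. This density vanishes unless $y$ starts where $x$ ends, and in that case it lies between $c^{1+N(y)}$ and $C^{1+N(y)}$. Take the lower bound as $p_*$. Since $N$ has Poisson tails, Condition~\ref{C2} holds with $\alpha=0$. Put $U=\frac12N\log N$.

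For diffusions, identify the torus, up to a null set, with an open unit cube containing $Z_0$. Write the lifted path on $[n-1,n]$ as $s\mapsto Z_{n-1}+s(Z_n+k_n-Z_{n-1})+b_n(s)$, where $k_n\in\ZZ^d$ and $b_n(0)=b_n(1)=0$. Set $X_n=(Z_n,k_n,b_n)$ and $X_0=(Z_0,0,0)$. Let $\psi$ be the product of Lebesgue measure, the law proportional to $e^{-|k|}$, and the law of the Brownian bridge. For Brownian motion, the transition density with respect to $\psi$ is positive, bounded and continuous. By Girsanov's theorem and It\^o's formula, the interaction on $[n,n+1]$ multiplies it by
\[
\exp\Big(W_{L_n}(Z_n)-W_{L_{n+1}}(Z_{n+1})+\int_n^{n+1}\big(\tfrac12\Delta W_{L_t}-\tfrac12|\nabla W_{L_t}|^2+\partial_tW_{L_t}\big)(Z_t)\,\dd t\Big),
\]
where $\Delta$ is here the Laplacian and $\partial_tW_{L_t}(x)=(W(x,Z_t)-W_{L_t}(x))/t$. This factor is bounded above and below by positive constants and is continuous in $(n,m,x,y)$, including at $n=\infty$. So Conditions~\ref{C1} and~\ref{C2} hold. By tightness, choose $U:E\to[0,\infty]$ with compact sublevel sets such that $e^U$ is integrable for $\psi$ and for the laws of $X_0$ and $X_1$.

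In both cases $\EE\exp\sum_{j\le n}U(X_j)\le e^{Cn}$, so $\PP(\int U\dd\bar\ell_n>B)\le e^{-n(B-C)}$. The LDP of Theorem~\ref{thm_polish} is therefore full with a good rate function, and $\int U\dd\bar\mu\le I(\mu)+C$. We have $V_n=\pi(\ell_n)$ for a linear map $\pi$. For diffusions, $\pi$ is continuous. For jump processes, truncating the numbers of jumps gives continuous maps that converge to $\pi$ uniformly on each set $\{\int U\dd\bar\mu\le B\}$. The extended contraction principle \cite[Theorem~4.2.23]{DZ} gives a full LDP for $V_n$ with good rate function $\inf\{\cA(\Lambda):\pi(m_1)=v\}$. The same holds for $V_t$, which is exponentially equivalent to $V_{\lfloor t\rfloor}$.

It remains to identify this function. Apply what we have just proved to the Markov process with frozen interaction. Its rate function is known to be $J$, see \cite{BFG} for jump processes and \cite{DV1} for diffusions. Remark~\ref{rem_markov} and the uniqueness of rate functions give
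\[
\inf\big\{H(\eta\,|\,\bar\eta\otimes K_m):\eta\text{ balanced},\ \pi(\eta)=v\big\}=J_\rho(v),
\]
where $\rho$ is the occupation component of $\pi(m)$. The kernel $K_m$ depends only on $\rho$. Hence, for a fixed path $v_t=\pi(\eta_t)$, we may minimise the action separately at each time, using a measurable selection. This gives the stated formula.
\end{proof}

\section{Limits of the theory}\label{sec_counter}

Both counterexamples contain a cascade in which visits to $y\in\NN$ are produced by recalling visits to $y+1$. An infinite cascade can sustain itself at finite cost, but the chain has to start it from finitely many visits. Set
\[
r_1=\frac18,\qquad r_{y+1}=\frac{r_y}9\,e^{-2y/r_y},\qquad \nu(y)=2^{-y-1}\quad(y\in\NN_0).
\]
Then $\nu(y)>r_y$ for every $y\ge1$. We write $N_j(x)=j\bar\ell_j(x)$ for the number of visits to $x$.

\begin{lemma}[Cost of an unsupported level]\label{lem_cascade}
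Let $y\in\NN$ and $X_1\ne y$. Suppose that
\[
\PP(X_{j+1}=y\mid X_0,\dots,X_j)\le r_{y+1}+D_j/j,\qquad j\ge1,
\]
where $(D_j)$ is adapted and non-decreasing. Then
\[
\PP\big(N_n(y)\ge r_yn,\ D_n\le2r_{y+1}n\big)\le2^ne^{-yn}.
\]
\end{lemma}

\begin{proof}
On this event, at least $r_yn/2$ visits to $y$ occur at times $j+1>r_yn/2$. For such a time we have $j\ge1$, and hence $j>r_yn/4$. As long as $D_j\le2r_{y+1}n$, the conditional probability of the visit is therefore at most $9r_{y+1}/r_y=e^{-2y/r_y}$. A union bound over the set of visit times concludes the proof.
\end{proof}

\subsection{Failure of the expected formula}

\begin{proof}[Proof of Proposition~\ref{prop_gap}]
Let $X_0=X_1=0$, let the edges be $(x,x+1)$ and $(x,0)$ for $x\in\NN_0$, and set
\[
K_m(x,x+1)=\tfrac12\big(r_{x+2}+\bar m(x+2)\big),\qquad K_m(x,0)=1-K_m(x,x+1).
\]
This kernel is affine and positive on every edge, so the chain is irreducible. Let $\mu(x,x+1)=\mu(x,0)=2^{-x-2}$. This measure is balanced, with marginal $\nu$. We have $K_\mu(x,x+1)\ge2^{-x-4}$ and $K_\mu(x,0)\ge1/4$. By \eqref{eq_split}, the constant profile gives
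\[
I(\mu)\le\sum_{x\ge0}2^{-x-2}(x+6)\log2<\infty.
\]
Fix $y_0\ge1$. If $N_n(y_0)\ge r_{y_0}n$, consider the largest $y$ with $N_n(y)\ge r_yn$. Lemma~\ref{lem_cascade}, with $D_j=N_j(y+1)$, gives
\[
\PP\big(\bar\ell_n(y_0)>r_{y_0}\big)\le\sum_{y\ge y_0}2^ne^{-yn}.
\]
The set $\{m:\bar m(y_0)>r_{y_0}\}$ is a neighbourhood of $\mu$. By Theorem~\ref{thm_harnack}, $\widehat I(\mu)\ge y_0-\log2$ for every $y_0$.
\end{proof}

\subsection{Failure of the weak LDP}

We now add sparse entrances to the cascade. Each one is cheap to use once, near the beginning, and expensive to use a positive fraction of the time.

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
Set $\pi_1=1/4$ and $d_0=0$. Given $\pi_i$, choose an integer $d_i>d_{i-1}$ with $2^{d_i}\ge\log(1/\pi_i)$, and set
\[
n_i=\lceil2/r_{d_i+1}\rceil,\qquad \pi_{i+1}=\tfrac12\pi_ie^{-in_i}.
\]
Let $Q_i$ be a finite set with $\#Q_i\ge\exp(2d_i/r_{d_i+1})$, and let $E$ be the disjoint union of $\NN_0$ and the sets $Q_i$. Let $\psi$ give mass $r_{y+1}$ to each $y\ge1$, mass $\pi_i/\#Q_i$ to each point of $Q_i$, and the remaining mass to $0$. Define
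\[
\phi(x,z)=\begin{cases}z-1,&z\in\NN,\\ d_i,&z=x\in Q_i,\\ 0,&\text{otherwise}.\end{cases}
\]

\emph{Times at which $\nu$ is out of reach.} Fix $y_0\ge1$, and let $\mathcal O$ be the open set of measures that give mass greater than $r_{y_0}$ to $y_0$. Let $n=n_i$. The probability of visiting some $Q_l$ with $l>i$ by time $n$ is at most $ne^{-in}$. A point of $Q_l$ can only be produced by a draw from $\psi$. For $l\le i$ we have $r_{d_l+1}n\ge2$, and so
\[
\PP\Big(\max_{q\in Q_l}N_n(q)\ge r_{d_l+1}n\Big)\le2^n(\#Q_l)^{1-r_{d_l+1}n}\le2^ne^{-d_ln}.
\]
Lemma~\ref{lem_cascade} applies with $D_j=N_j(y+1)+\max_{q\in Q_l}N_j(q)$ if $y=d_l$, and with $D_j=N_j(y+1)$ for all other $y$. Considering again the largest $y$ with $N_n(y)\ge r_yn$, we obtain
\[
\PP(\bar\ell_n\in\mathcal O)\le ne^{-in}+2\sum_{y\ge y_0}2^ne^{-yn},\qquad n=n_i.
\]
Therefore
\begin{equation}\label{eq_bad}
\liminf_{n\to\infty}\frac1n\log\PP(\bar\ell_n\in\mathcal O)\le\log2-y_0 .
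\end{equation}

\emph{Times at which $\nu$ has bounded cost.} Let $d=d_i$ and $n=2^{d+1}+1$. Consider the event that $X_2\in Q_i$ and that the chain then makes $2^{d-y}$ consecutive visits to $y$, for $y=d,d-1,\dots,0$ in turn. This ends at time $n$. The step into $Q_i$ has probability $(1-\lambda)\pi_i$, and the step to $d$ has probability at least $\lambda/2$. A visit to $y<d$ is made from a time $j\le2^{d-y+1}$, after $2^{d-y-1}$ visits to $y+1$, so it has probability at least $\lambda/4$. Since $\pi_i\ge e^{-n}$, the event has probability at least $(1-\lambda)(\lambda/(4e))^n$.

On this event $\bar\ell_n$ takes finitely many values, which converge to $\nu$ uniformly as $i\to\infty$. For large $i_0$, the values with $i\ge i_0$ form, together with $\nu$, a compact set $\mathcal K\subseteq\mathcal O$. It satisfies
\begin{equation}\label{eq_good}
\limsup_{n\to\infty}\frac1n\log\PP(\bar\ell_n\in\mathcal K)\ge\log\frac\lambda{4e}.
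\end{equation}

Suppose that a weak LDP holds. By \eqref{eq_bad}, its rate function is at least $y_0-\log2$ on $\mathcal O$. For large $y_0$, the upper bound on $\mathcal K$ then contradicts \eqref{eq_good}.
\end{proof}

\section{The stitching procedure}\label{sec_stitching}

This section proves Propositions~\ref{prop_lower} and~\ref{prop_lower_adm}. We make the chain imitate a list of short blocks joined by connectors. Stitching of this kind is used in \cite{Daures1,Daures2}, where the second paper builds connectors from lower semicontinuous densities as we do. Arranging the pieces in time order to preserve a profile is an idea from \cite{Fatras}. Here the blocks are sampled at random from the profile, and their entropy is recovered by a random-coding argument. This avoids approximating the profile by a regular one.

Fix a profile $\Lambda$ with $\cA(\Lambda)<\infty$, put $\mu=m_1$, and fix $\eps\in(0,1)$. Conditions~\ref{C1} and~\ref{C2} are assumed until Section~\ref{sub_adm}.

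\subsection{Construction}

\subsubsection{Random blocks}\label{sub_blocks}

Let $f(t,x,y)$ be the density of $\Lambda$ with respect to $\dd t\,\bar\eta_t(\dd x)K_{m_t}(x,\dd y)$. For $z=(y,s)$, put $\kappa(t,x,z)=p_{m_t}(x,z)$ and
\[
\widetilde\Lambda(\dd t,\dd x,\dd z)=f\kappa\,\dd t\,\bar\eta_t(\dd x)\Psi_{m_t}(\dd z).
\]
This is $\Lambda$ with marks added. The function $\log f$ is $\widetilde\Lambda$-integrable, with integral $\cA(\Lambda)$.

A \emph{block} of length $L$ is a random vector $(T,Y_0,Z_1,\dots,Z_L)$, where $Z_l=(Y_l,s_l)$. The time $T$ is uniform on $[0,1]$. Given $T=t$, the point $Y_0$ has law $\bar\eta_t$, and the $Z_l$ are drawn successively from $(f\kappa)(t,Y_{l-1},z)\Psi_{m_t}(\dd z)$. Since $\eta_t$ is balanced, each $\xi_l=(T,Y_{l-1},Z_l)$ has law $\widetilde\Lambda$.

A \emph{sample} consists of $k$ independent blocks, labelled so that $T_1<\dots<T_k$. We set
\[
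N=kL,\qquad \cM_t=\frac1N\sum_{i:\,T_i\le t}\ \sum_{l=1}^L\delta_{(Y^i_{l-1},Y^i_l)} .
\]

\subsubsection{Choice of parameters}

Let $g=1+|\log f|+\log^+(\kappa/p_*)$. By Condition~\ref{C2}(ii), the last term has an exponential moment under $\kappa\,\dd t\,\bar\eta_t\,\Psi_{m_t}$. The relative entropy of $\widetilde\Lambda$ with respect to this measure is $\cA(\Lambda)$. The entropy inequality therefore shows that $g\in L^1(\widetilde\Lambda)$. In particular, $p_*>0$ almost everywhere for $\widetilde\Lambda$.

Call $(t,x,(y,s))$ \emph{$\delta$-stable} if $t>\delta$ and
\[
p^j_m(x',y',s)\ge e^{-\eps}\kappa(t,x,(y,s))
\]
whenever $j\ge1/\delta$, $(m,x')\in\cD$, $\|m-m_t\|<\delta$, and $(x',y')$ is at distance less than $\delta$ from $(x,y)$. Call it \emph{$\rho$-regular} if $t\ge\rho$ and $p_*(x',y',s)\ge\frac12p_*(x,y,s)$ whenever $(x',y')$ is at distance less than $\rho$ from $(x,y)$. Both properties define Borel sets, since an infimum over an open ball is upper semicontinuous in the centre. By lower semicontinuity and Lemma~\ref{lem_profiles}(3), the $\widetilde\Lambda$-measures of these sets tend to one as $\delta$ and $\rho$ tend to zero.

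We choose the parameters in the following order.
\begin{enumerate}
\item Choose $\delta<\eps$ such that the set $\cG$ of $\delta$-stable points satisfies $\int_{\cG^c}g\,\dd\widetilde\Lambda<\eps$.
\item Choose $\beta<\delta^2/20$ such that, if $\xi$ has law $\widetilde\Lambda$, the integral of $g(\xi)$ over any event of probability at most $\beta$ is less than $\eps$.
\item Choose $\rho_0>0$ and a compact set $\Gamma_0$ of $\rho_0$-regular points with $\widetilde\Lambda(\Gamma_0^c)<\beta/3$. Let $F_0\subseteq E$ be the compact set of all $x$- and $y$-coordinates of points of $\Gamma_0$. Cover $F_0$ by non-empty open sets $O_1,\dots,O_J$ of diameter less than $\rho_0$.
\item By Fatou's lemma, each map $x\mapsto P_*^r(x,O_a)$ is lower semicontinuous. By irreducibility and compactness, there are an open set $V\supseteq F_0$, an integer $R$ and a constant $c_0\in(0,1)$ such that, for all $x\in V$ and $a\le J$, some $r\le R$ satisfies $P_*^r(x,O_a)\ge c_0$. Let $r(x,a)$ be the least such $r\ge1$.
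\item Choose $L$ such that $(R+2)/L<\beta$ and $\int g\,\dd\widetilde\Lambda+\log((J+1)/c_0)<\eps L$.
\item Choose $\rho<\min\{\beta,\rho_0\}$ and a compact set $\Gamma$ of $\rho$-regular points such that $\widetilde\Lambda(\Gamma^c)<\beta/(3L)$ and the $\rho$-neighbourhood of $F_0$ lies in $V$.
\item Cover the $x$- and $y$-coordinates of $\Gamma$ by finitely many disjoint Borel sets, called \emph{cells}, with non-empty interior and diameter less than $\rho$. For instance, take a maximal $\rho/3$-separated subset of these coordinates, and intersect its Voronoi cells with the balls of radius $\rho/3$ around their centres.
\end{enumerate}

\subsubsection{Instructions}

A block is \emph{retained} if $\xi_1,\xi_L\in\Gamma_0$ and $\xi_l\in\Gamma$ for all $l$. Otherwise it is \emph{discarded}, which has probability less than $\beta$. The \emph{code} $W$ of a retained block consists of the least $a$ with $Y_0\in O_a$, together with the cells $A_l\ni Y_l$ and the marks $s_l$ for $1\le l\le L$. The code of a discarded block is $\varnothing$. There are finitely many codes.

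We equip the chain with marks by drawing $X_{j+1}$ and its mark jointly from $p^j_{\ell_j}(X_j,z)\Psi_{\ell_j}(\dd z)$. By irreducibility, there is $n_0$ such that the following event has positive mass under the law of $(X_0,X_1)$ followed by $n_0-1$ steps of $P_*$: every cell is visited at some time in $\{1,\dots,n_0\}$, and $X_{n_0}\in V$. We call this event, with all marks equal to $0$, the \emph{prelude}.

For a list of codes $\mathbf w=(\mathbf w_1,\dots,\mathbf w_k)$, let $\cC(\mathbf w)$ be the event that the chain performs the prelude and then does the following for each non-empty code $(a,(A_l,s_l)_{l\le L})$ in turn.
\begin{itemize}
\item[-] \emph{Connector.} From its current position $x$, it makes $r(x,a)$ steps with mark $0$ and ends in $O_a$.
\item[-] \emph{Letters.} It makes $L$ further steps, of which the $l$-th has mark $s_l$ and ends in $A_l$.
\end{itemize}
The cell $A_L$ meets $F_0$, so it lies in $V$ and the next connector is well defined. Given $n$, we take $k=\lfloor(n-n_0)/(L+R)\rfloor$. The instructions are then completed by time $n$, and $N\le n\le2N$ for large $n$.

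\subsection{Properties of the construction}

Let $\mathbf W=(W_1,\dots,W_k)$ be the list of codes of the sample. We let $n\to\infty$ with all other parameters fixed. We apply the strong law of large numbers to the blocks, in Varadarajan's form for empirical measures, and use monotonicity in $t$ to obtain uniformity. Almost surely, for every cell $A$,
\begin{equation}\label{eq_lln1}
\sup_t\|\cM_t-M_t\|\to0,\qquad \sup_t|\bar\cM_t(A)-\bar M_t(A)|\to0,\qquad \max_i|T_i-i/k|\to0 .
\end{equation}
Moreover, for all large $n$, at most $\beta k$ blocks are discarded and
\begin{equation}\label{eq_lln2}
\sum_{\text{ret}}\log f(\xi^i_l)\le N(\cA(\Lambda)+\eps),\qquad \sum_{(i,l):\ l=1\text{ or }\xi^i_l\notin\cG}g(\xi^i_l)\le2\eps N.
\end{equation}
The subscript ``ret'' denotes a sum or product over all $(i,l)$ such that block $i$ is retained. The next three lemmas hold almost surely for all large $n$, and hence with probability tending to one.

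\begin{lemma}[Tracking]\label{lem_tracking}
On $\cC(\mathbf W)$ we have $\ell_n\in B(\mu,\eps)$. If the chain has followed the instructions up to time $j$, and its next step is a letter of block $i$ with $T_i>\delta$, then $j\ge1/\delta$ and $\|\ell_j-m_{T_i}\|<\delta$.
\end{lemma}

\begin{proof}
Each letter with $l\ge2$ is an edge at distance less than $\rho$ from the corresponding pair $(Y_{l-1},Y_l)$. The other steps up to time $j$ number at most $n_0+k(R+1)$. The unmatched atoms of $N\cM_{T_i}$ come from discarded blocks, from first letters and from the current block, so they number at most $\beta N+k+L$. By \eqref{eq_lln1} and the choices of $L$ and $\rho$,
\[
\|j\ell_j/N-M_{T_i}\|\le4\beta .
\]
Comparing total masses gives $|j/N-T_i|\le4\beta$. Hence $j\ge\delta N/2\ge1/\delta$, and $\|\ell_j-m_{T_i}\|\le8\beta/T_i<\delta$.

At most $\beta N+kR+O(1)$ of the first $n$ steps are not letters. The same count gives $\|n\ell_n/N-\mu\|\le5\beta$, so $\|\ell_n-\mu\|\le10\beta<\eps$.
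\end{proof}

The discarded blocks may have removed most of the mass from some cells. The next lemma shows that the total effect on the copying steps is small, regardless of the number of cells.

\begin{lemma}[Mass available for copying]\label{lem_mass}
There are numbers $\lambda^i_l\in(0,1]$, depending only on the sample, with $\prod_{\text{\rm ret}}\lambda^i_l\ge e^{-5\sqrt\beta N}$ and with the following property. If the chain has followed the instructions up to time $j$, and its next step is the $l$-th letter of block $i$, then
\[
\Psi_{\ell_j}(A^i_l\times\{s^i_l\})\ge\lambda^i_l\,\Psi_{m_{T_i}}(A^i_l\times\{s^i_l\}).
\]
\end{lemma}

\begin{proof}
For a cell $A$, let
\[
D_A=L+N\sup_t|\bar\cM_t(A)-\bar M_t(A)|+\#\{(i,l):\ l\ge1,\ Y^i_l\in A,\ \text{block $i$ is discarded}\}.
\]
Then $\sum_AD_A\le2\beta N$. Suppose that the next step is the $u$-th letter ending in $A$. Because of the prelude, $A$ has already been visited at least $u$ times. On the other hand, $NT_i\,\bar m_{T_i}(A)\le u+D_A$. Since $T_i\ge\rho$, \eqref{eq_lln1} gives $j\le n_0+i(L+R)\le(1+2\beta)NT_i$. Therefore
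\[
\bar\ell_j(A)\ge\frac uj\ge\lambda^i_l\,\bar m_{T_i}(A),\qquad\text{where}\quad\lambda^i_l=\frac1{(1+2\beta)(1+D_A/u)} .
\]
This proves the inequality for the mark $1$, and it is trivial for the mark $0$. Let $N_A$ be the number of letters ending in $A$. Using $\log(1+x)\le\sqrt x$,
\[
\sum_{\text{ret}}\log\frac1{\lambda^i_l}\le2\beta N+2\sum_A\sqrt{D_AN_A}\le\big(2\beta+2\sqrt{2\beta}\big)N\le5\sqrt\beta N.\qedhere
\]
\end{proof}

\begin{lemma}[Probability of following the instructions]\label{lem_probability}
There is a constant $C$, depending only on $\alpha$ and $\Delta$, such that
\[
\PP(\cC(\mathbf W))\ge e^{-C\sqrt\eps N}\prod_{\text{\rm ret}}\kappa(\xi^i_l)\,\Psi_{m_{T_i}}(A^i_l\times\{s^i_l\}).
\]
\end{lemma}

\begin{proof}
We bound from below the density $p^j_{\ell_j}$ of each step on $\cC(\mathbf W)$. Call a step \emph{exceptional} if it belongs to the prelude or to a connector, or if it is a letter with $l=1$ or $\xi^i_l\notin\cG$.
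\begin{itemize}
\item[-] A letter that is not exceptional has density at least $e^{-\eps}\kappa(\xi^i_l)$, by Lemma~\ref{lem_tracking} and $\delta$-stability.
\item[-] An exceptional letter has density at least $\gamma_j^\alpha e^{-g(\xi^i_l)}\kappa(\xi^i_l)$. This follows from Condition~\ref{C2}(i), using $\rho$-regularity when $l\ge2$ and $\rho_0$-regularity when $l=1$.
\item[-] A step of the prelude or of a connector has density at least $\gamma_j^\alpha p_*(X_j,X_{j+1},0)$.
\end{itemize}
Since $g\ge1$, \eqref{eq_lln2} shows that there are at most $3\eps N$ exceptional steps. By Lemma~\ref{lem_gamma}, the product of their factors $\gamma_j^\alpha$ is at least $e^{-C\sqrt\eps N}$ on every path.

After taking out this constant, we integrate over the steps from the last to the first. Each letter contributes its constant lower bound on the density times the mass given by Lemma~\ref{lem_mass}. Each connector contributes at least $c_0$, and $c_0^k\ge e^{-\eps N}$. The prelude contributes a positive constant that does not depend on $n$. The second bound in \eqref{eq_lln2} completes the proof.
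\end{proof}

\subsection{Proof of Proposition~\ref{prop_lower}}

Let $q_t(\cdot)$ be the conditional law of the code of a block given $T=t$. Define
\[
\Xi=\frac{q_T(W)}{\prod_{l=1}^L(f\kappa)(\xi_l)\,\Psi_{m_T}(A_l\times\{s_l\})}
\]
for a retained block, and $\Xi=1$ for a discarded one. Given $T=t$, the block has density $\prod_l(f\kappa)(\xi_l)$ with respect to $\bar\eta_t\otimes\Psi_{m_t}^{\otimes L}$. For a non-empty code $c$, this reference measure gives mass at most $\prod_l\Psi_{m_t}(A_l\times\{s_l\})$ to the set $\{W=c\}$. So the conditional expectation of $\Xi\mathbf 1_{\{W=c\}}$ is at most $q_t(c)$, and $\Xi$ has mean at most one.

By independence and Markov's inequality, $\prod_i\Xi_i\le4$ with probability at least $3/4$. On this event, \eqref{eq_lln2} gives
\[
\prod_{i=1}^kq_{T_i}(W_i)\le4e^{N(\cA(\Lambda)+\eps)}\prod_{\text{ret}}\kappa(\xi^i_l)\,\Psi_{m_{T_i}}(A^i_l\times\{s^i_l\}).
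\]
We combine this with Lemmas~\ref{lem_tracking} and~\ref{lem_probability}, and increase $C$. For large $n$, with probability at least $1/2$,
\begin{equation}\label{eq_coding}
\cC(\mathbf W)\subseteq\{\ell_n\in B(\mu,\eps)\}\quad\text{and}\quad\PP(\cC(\mathbf W))\ge e^{-N(\cA(\Lambda)+C\sqrt\eps)}\prod_{i=1}^kq_{T_i}(W_i).
\end{equation}
These two properties depend only on the times and the codes. Fix times $T_1<\dots<T_k$ for which their conditional probability is at least $1/2$. Given the times, $\mathbf W$ has law $\bigotimes_iq_{T_i}$. So the lists $\mathbf w$ that satisfy \eqref{eq_coding} have total weight at least $1/2$ for this law.

A marked trajectory belongs to $\cC(\mathbf w)$ for at most $(J+1)^k$ lists. Indeed, suppose we know which codes are empty and the index $a$ of each of the others. The trajectory then determines the lengths of the connectors, and hence the cells and the marks. Summing \eqref{eq_coding} over the lists gives
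\[
\PP\big(\ell_n\in B(\mu,\eps)\big)\ge\tfrac12(J+1)^{-k}e^{-N(\cA(\Lambda)+C\sqrt\eps)}\ge\tfrac12e^{-n(\cA(\Lambda)+(C+1)\sqrt\eps)}.
\]
Letting $n\to\infty$ and then $\eps\to0$ proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop_lower_adm}}\label{sub_adm}

Assume Condition~\ref{C3}, and let $w$, $\sigma_i$ and $t_i$ be as in Definition~\ref{def_admissible}. We use the blocks of Section~\ref{sub_blocks}, without marks and with $\kappa(t,e)=K_{m_t}(e)$. Constants denoted by $C$ depend only on the chain, on $\Lambda$ and on $w$. This time no block is discarded, and the chain builds up a small reserve of crossings before each phase.

Let $h(t)=\log(1/c_H)+\alpha\log(2/t)$. Let $\cG$ be the set of $(t,e)$ such that $t>\delta$ and $K_m(e)\ge e^{-\eps}\kappa(t,e)$ whenever $\|m-m_t\|<\delta$. Choose $\delta<\eps$ with $\int_{\cG^c}h\,\dd\Lambda<\eps$. The support of the balanced measure $M_{t_i}-M_{t_{i-1}}$ is a union of finitely many cycles, which we fix and call the cycles of \emph{phase} $i$. Let $C_1$ be the total length of the cycles of all phases. For a small $\beta>0$, take
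\[
k=L=\big\lfloor\sqrt{n/(1+2C_1\beta)}\big\rfloor,\qquad N=k^2 .
\]

From a sample we build a path as follows. Follow $w$, and at the end of $\sigma_i$ insert
\begin{itemize}
\item[-] $k$ \emph{rounds}, each of which goes $\lceil\beta k\rceil$ times around every cycle of phase $i$;
\item[-] then, in order, the paths $(Y_0,\dots,Y_L)$ of the blocks with $T\in(t_{i-1},t_i)$.
\end{itemize}
Consecutive pieces, including the return to the end of $\sigma_i$, are joined by fixed shortest paths in the graph of $\sigma_i$. For large $n$, the total length is at most $(1+C_1\beta)N+O(k)\le n\le2N$. We now estimate the probability of this path.

\emph{Steps of $w$, joining paths and first rounds.} There are $O(k)$ such steps. Each uses an edge $e_{j'+1}$ of $w$, with $j'\ge1$, at a time when $e_1,\dots,e_{j'}$ have already been crossed. At that time $\ell_j\ge\ell_{j'}(w)/n$. Since $\PP(w)>0$, \eqref{eq_harnack} shows that the step has probability at least $n^{-\alpha}/C$. The product of these probabilities is $e^{-o(n)}$.

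\emph{Later rounds.} If $e$ lies on a cycle of phase $i$, then $K_{m_t}(e)>0$ for some $t\in(0,t_i)$, because the action is finite. By \eqref{eq_harnack}, $K_{m_{t_i}}(e)>0$. After $u\ge1$ rounds of phase $i$, every edge of $\Supp m_{t_i}$ has been crossed at least $u\beta k$ times, so $\ell_j\ge\frac{u\beta}{2k}m_{t_i}$. Each step of the next round thus has probability at least $(u\beta/k)^\alpha/C$. The product over all later rounds is at least $e^{-C\beta\log(1/\beta)N}$, which exceeds $e^{-\eps N}$ for small $\beta$.

\emph{Blocks.} For a $\Lambda$-integrable function $u$, the average $N^{-1}\sum_{i,l}u(\xi^i_l)$ converges in probability to $\int u\,\dd\Lambda$. For bounded $u$ this holds because the variance is $O(1/k)$, and the general case follows by approximation in $L^1$. Hence, for large $n$ and with probability at least $1/2$,
\[
\sup_t\sum_e|\cM_t(e)-M_t(e)|\le\frac\beta2,\qquad\sum_{i,l}\big(\log f+h\mathbf 1_{\cG^c}\big)(\xi^i_l)\le N(\cA(\Lambda)+\eps).
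\]
On this event, consider a step made from time $j$ within a block of time $T$. The rounds have crossed each $e\in\Supp m_T$ at least $\beta N$ times, so
\[
j\ell_j(e)\ge\beta N+N\cM_T(e)-L\ge NM_T(e).
\]
Thus $\ell_j\ge\frac T2m_T$, and the step has probability at least $e^{-h(T)}\kappa$. We also have $\|j\ell_j/N-M_T\|\le C\beta$. If $\beta$ is small compared with $\delta^2$, it follows as in Lemma~\ref{lem_tracking} that a step with $\xi\in\cG$ has probability at least $e^{-\eps}\kappa$. It also follows that $\ell_n\in B(\mu,\eps)$ for every continuation of the path.

Given the times, the conditional probability of the sampled blocks is at most $\prod_{i,l}(f\kappa)(\xi^i_l)$. So, with probability at least $1/2$, the probability that the chain follows the constructed path is at least $e^{-N(\cA(\Lambda)+4\eps)}$ times this conditional probability. Fix times for which this holds with conditional probability at least $1/2$. A trajectory extends the constructed path for at most $C^k$ samples with these times, since the trajectory and the starting points $Y^i_0$ determine the blocks. Summing over the samples gives
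\[
\PP\big(\ell_n\in B(\mu,\eps)\big)\ge\tfrac12C^{-k}e^{-n(\cA(\Lambda)+4\eps)}.
\]
Since $k\le\sqrt n$, letting $n\to\infty$ and then $\eps\to0$ proves the proposition.\qed

\appendix
\section{List of notation}

\begin{center}
\begin{tabular}{lll}
\hline
Symbol & Description & Definition\\
\hline
$K^n_m$, $p^n_m$, $\Psi_m$ & Kernel, marked density, reference measure & \eqref{eq_kernel}\\
$\ell_n$, $\bar\ell_n$ & Empirical measures of steps and of positions & \eqref{eq_chain}\\
$p_*$, $\gamma^n_m$ & Lower envelope and degeneracy factor & Condition~\ref{C2}\\
$\cA$, $I$ & Action and rate function & \eqref{eq_I}\\
$\widehat I$ & Rate function from admissible profiles & Definition~\ref{def_admissible}\\
$\Lambda(w)$, $\Lambda_n$ & Profile of a path and of the chain & Section~\ref{sec_prelim}\\
$\underline s$, $\overline s$ & Ruelle--Lanford functions & Section~\ref{sec_existence}\\
$f$, $\kappa$, $\xi^i_l$, $\cM_t$ & Random blocks & Section~\ref{sub_blocks}\\
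\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{AFP} D.~Aldous, B.~Flannery and J.~L. Palacios, \emph{Two applications of urn processes: the fringe analysis of search trees and the simulation of quasi-stationary distributions of Markov chains}, Probab. Engrg. Inform. Sci. \textbf{2} (1988), 293--307.
\bibitem{BLR} M.~Bena\"im, M.~Ledoux and O.~Raimond, \emph{Self-interacting diffusions}, Probab. Theory Related Fields \textbf{122} (2002), 1--41.
\bibitem{BFG} L.~Bertini, A.~Faggionato and D.~Gabrielli, \emph{Large deviations of the empirical flow for continuous time Markov chains}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 867--900.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{BC} A.~Budhiraja and F.~Coghi, \emph{Jump processes with self-interactions: large deviation asymptotics}, arXiv:2510.14659.
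\bibitem{BW} A.~Budhiraja and A.~Waterbury, \emph{Empirical measure large deviations for reinforced chains on finite spaces}, Systems Control Lett. \textbf{169} (2022), 105379.
\bibitem{BWZ} A.~Budhiraja, A.~Waterbury and P.~Zoubouloglou, \emph{Large deviations for empirical measures of self-interacting Markov chains}, Stochastic Process. Appl. \textbf{186} (2025), 104640.
\bibitem{CBG} F.~Coghi, A.~Budhiraja and J.~P. Garrahan, \emph{Level 2.5 large deviations and uncertainty relations for non-Markov self-interacting dynamics}, arXiv:2601.07943.
\bibitem{Daures1} L.~Daures, \emph{Large deviations for possibly reducible Markov chains on discrete state spaces}, preprint, 2025.
\bibitem{Daures2} L.~Daures, \emph{Large deviations for non-irreducible Markov chains on Euclidean spaces}, arXiv:2604.21663.
\bibitem{DM} P.~Del Moral and L.~Miclo, \emph{On convergence of chains with occupational self-interactions}, Proc. R. Soc. Lond. A \textbf{460} (2004), 325--346.
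\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DV1} M.~D. Donsker and S.~R.~S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, I}, Comm. Pure Appl. Math. \textbf{28} (1975), 1--47.
\bibitem{DV3} M.~D. Donsker and S.~R.~S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, III}, Comm. Pure Appl. Math. \textbf{29} (1976), 389--461.
\bibitem{Fatras} J.-L. Fatras, \emph{Large deviations and convexity transition for the multidimensional elephant random walk}, arXiv:2611.24132.
\bibitem{Franchini} S.~Franchini, \emph{Large deviations for generalized Polya urns with arbitrary urn function}, Stochastic Process. Appl. \textbf{127} (2017), 3372--3411.
\bibitem{HT} R.~J. Harris and H.~Touchette, \emph{Current fluctuations in stochastic systems with long-range memory}, J. Phys. A \textbf{42} (2009), 342001.
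\bibitem{HLX} X.~Huang, Y.~Liu and K.~Xiang, \emph{Large deviation principle for empirical measures of once-reinforced random walks on finite graphs}, arXiv:2206.12801.
\bibitem{HLNW} H.~Hult, A.~Lindhe, P.~Nyquist and G.-J. Wu, \emph{A weak convergence approach to large deviations for stochastic approximations}, arXiv:2502.02529.
\bibitem{Pemantle} R.~Pemantle, \emph{A survey of random processes with reinforcement}, Probab. Surv. \textbf{4} (2007), 1--79.
\end{thebibliography}

\end{document}
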